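\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ua}{Ultrapower Axiom}

\newcommand{\id}{\mathrm{id}}
\newcommand{\crt}{\operatorname{crt}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\sE}{<_{\Bbbk}}
\newcommand{\I}{\sqsubset}
\newcommand{\res}{\mathord{\restriction}}

\title{A short proof of the equivalence of strong compactness and
supercompactness under the Ultrapower Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg showed that if the Ultrapower Axiom holds, then a cardinal is strongly
compact exactly when it is supercompact or a measurable limit of supercompact
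cardinals. We give a short, self-contained proof of this theorem. The required
embeddings come from Ketonen-minimal weakly normal ultrafilters concentrating on
ordinals whose cofinality lies in a prescribed interval. The argument treats all
strongly compact cardinals at once, and it does not use the Irreducibility
Theorem.
\end{abstract}

\section{Introduction}
\subsection{Solovay's conjecture}
Which strongly compact cardinals are supercompact? Solovay conjectured that all
of them are. Menas \cite{Menas} found counterexamples: a measurable limit of
strongly compact cardinals is strongly compact, and the least such limit is not
supercompact. Magidor \cite{Magidor} then showed that ZFC leaves the matter open
even for the first strongly compact cardinal, which can be the first
supercompact cardinal and can also be the first measurable one. Goldberg
answered the question using his Ultrapower Axiom (UA), a comparison principle
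satisfied by the known canonical inner models.

\begin{thm}[UA; Goldberg]\label{Main}
A cardinal is strongly compact if and only if it is supercompact or a measurable
limit of supercompact cardinals. In particular, the least strongly compact
cardinal is supercompact.
\end{thm}

Goldberg's proof \cite{Equivalence,Thesis} (see also the book \cite{Book}) has
two stages. The first deals with the least strongly compact cardinal, using
independent families and a study of isolated cardinals \cite{Frechet,Least}. It
does not carry over to larger cardinals, because UA gives no evident control over
the critical points of a comparison \cite[\S8.1]{Thesis}. The second stage gets
around this by means of the Irreducibility Theorem, whose proof draws on the
first stage, on Solovay's Lemma, and on the theory of the Rudin-Frol\'ik order.
We know of no earlier proof that takes a different route.

The purpose of this paper is to prove Theorem \ref{Main} directly. Apart from
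textbook facts about ultrapowers, we quote only Kunen's inconsistency theorem and
the \(\Sigma_2\)-correctness of supercompact cardinals. We do not reprove the
Irreducibility Theorem or the level-by-level results that Goldberg derives from
it.

\subsection{Cofinality in place of completeness}
The idea is to ignore the critical point until the very end. Let \(\kappa\) be
strongly compact, let \(\nu<\kappa\), and let \(\lambda\) be a suitable large
regular cardinal. Goldberg studies the Ketonen-least \(\nu^+\)-complete uniform
ultrafilter on \(\lambda\). We minimize instead among the weakly normal
ultrafilters on \(\lambda\) whose ultrapower \(j:V\to M\) satisfies
\[j(\nu)<\cf^M(\sup j[\lambda])<j(\kappa).\]
It is easy to see that this condition survives comparison with any ultrafilter on
a smaller cardinal. Minimality therefore makes all such ultrafilters internal to
\(M\), and from this we deduce \(M^\lambda\subseteq M\). Finally, if \(\kappa\) is
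the least counterexample to the theorem and \(\nu\) is the supremum of the
supercompact cardinals below it, then reflection shows \(j(\nu)=\nu\). The
critical point of \(j\) thus lies in \((\nu,\kappa]\), which gives a
contradiction.

The new ingredients are this choice of ultrafilter, the least counterexample
argument, and the direct proof of Theorem \ref{Closure}. The Ketonen order, the
internal relation, and several of the supporting arguments are due to Ketonen and
Goldberg. We credit them where they appear and include their proofs.

\subsection{Outline}
\noindent{\sc Section \ref{Prelims}.} We fix notation for ultrapowers and
comparisons and state the two quoted theorems.

\medskip
\noindent{\sc Section \ref{KetonenSection}.} We show that the Ketonen order is
wellfounded, and we give a criterion under which an ultrapower embedding is
internal to the ultrapower by a minimal ultrafilter (Lemma \ref{Minimality}).

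\medskip
\noindent{\sc Section \ref{InternalSection}.} We show that an ultrapower to which
all small ultrafilters are internal is closed under sequences (Theorem
\ref{Closure}).

\medskip
\noindent{\sc Section \ref{MainSection}.} We construct the embedding described
above (Theorem \ref{Window}) and prove Theorem \ref{Main}.

\section{Preliminary definitions}\label{Prelims}
\subsection{Ultrapowers}
We work in ZFC, and statements that assume UA are marked. \emph{All ultrafilters
are countably complete.} We write \(j_U:V\to M_U\) for the transitive ultrapower
by \(U\), and \(\id_U\) for the point represented by the identity function. The
maps \(j_U\) are the \emph{ultrapower embeddings}. The \emph{size} of an
ultrapower embedding \(j\) is the least cardinality of a set carrying an
ultrafilter \(U\) with \(j=j_U\).

Suppose \(j:V\to M\) is elementary and \(a\in j(X)\). The ultrafilter
\emph{derived from \(j\) using \(a\)} is \(U=\{A\subseteq X:a\in j(A)\}\). The
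\emph{factor embedding} \(k:M_U\to M\) satisfies \(k\circ j_U=j\) and
\(k(\id_U)=a\), and its range is \(\{j(f)(a):f\in V\}\). If this range is all of
\(M\), we say \(a\) \emph{generates} \(j\); in that case \(j=j_U\).

An \emph{internal ultrapower embedding} of an inner model \(M\) is an ultrapower
embedding in the sense of \(M\). Such an embedding is definable over \(M\) and its
target is contained in \(M\), so the ultrafilters derived from it belong to
\(M\). Compositions of internal ultrapower embeddings are again internal
ultrapower embeddings.

We use the following standard facts about an ultrapower embedding \(j:V\to M\).
\begin{itemize}
\item[(U1)] For a cardinal \(\gamma\), the conditions \(M^\gamma\subseteq M\),
\(\Ord^\gamma\subseteq M\), and \(j[\gamma]\in M\) are equivalent. They hold if
\(\gamma\leq\crt(j)\). The least \(\gamma\) for which they fail is regular.
\item[(U2)] Call \(j\) \emph{continuous} at a limit ordinal \(\alpha\) if
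\(j(\alpha)=\sup j[\alpha]\). This depends only on \(\cf(\alpha)\). It holds if
\(\cf(\alpha)=\omega\) or if the size of \(j\) is less than \(\cf(\alpha)\).
\item[(U3)] If \(\eta\) is regular and uncountable and \(C\) is closed unbounded
in \(\sup j[\eta]\), then \(j^{-1}[C]\) is unbounded in \(\eta\).
\end{itemize}
For (U3), note that if \(\langle\alpha_n:n<\omega\rangle\) is increasing and
\(C\) meets each interval \([j(\alpha_n),j(\alpha_{n+1}))\), then
\(j(\sup_n\alpha_n)\in C\) by (U2).

Following Goldberg, we call a regular cardinal \(\eta\) \emph{Fr\'echet} if it
carries a uniform ultrafilter. Equivalently, some ultrapower embedding is
discontinuous at \(\eta\), and one can then find such an embedding of size
\(\eta\). We use the term only for regular cardinals.

\subsection{Comparisons and the internal relation}
Let \(i:V\to N\) and \(j:V\to M\) be ultrapower embeddings. A \emph{comparison}
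of \((i,j)\) is a pair \((k,h):(N,M)\to P\), where \(k:N\to P\) and \(h:M\to P\)
are internal ultrapower embeddings and \(k\circ i=h\circ j\).

\begin{ua}
Any two ultrapower embeddings admit a comparison.
\end{ua}

Given a comparison, suppose \(a\) generates \(j\) and \(b\) generates \(i\). Then
\begin{equation}\label{Hull}
\{k(f)(h(a)):f\in N\}=\{h(g)(k(b)):g\in M\},
\end{equation}
since each side is the least elementary substructure of \(P\) containing
\(k[N]\cup h[M]\). The comparison is \emph{minimal} if this substructure is \(P\)
itself. Collapsing the substructure turns \(k\) and \(h\) into the ultrapowers by
their ultrafilters derived using \(h(a)\) and \(k(b)\), and these ultrafilters
belong to \(N\) and \(M\) respectively. So under UA, every pair has a minimal
comparison.

By elementarity, \(i(j):N\to i(M)\) is an internal ultrapower embedding of \(N\)
generated by \(i(a)\), and \(i(j)\circ i=i\circ j\). Hence the pair
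\[(i(j),i\res M):(N,M)\to i(M)\]
is a minimal comparison of \((i,j)\), provided its second component is internal.

\begin{defn}[Goldberg]
We write \(i\I j\) if \(i\res M\) is an internal ultrapower embedding of \(M\).
\end{defn}

If \(i\I j\), then \(i(M)\subseteq M\), and \(i\res\alpha\in M\) for every
ordinal \(\alpha\).

\subsection{Large cardinals}
A cardinal \(\kappa\) is \emph{strongly compact} if for each
\(\gamma\geq\kappa\) there is a \(\kappa\)-complete fine ultrafilter on
\(P_\kappa(\gamma)\). It is \emph{\(\gamma\)-supercompact} if there is a
\(\kappa\)-complete normal fine ultrafilter on \(P_\kappa(\gamma)\), or
equivalently, an elementary \(j:V\to M\) with \(\crt(j)=\kappa\),
\(j(\kappa)>\gamma\), and \(M^\gamma\subseteq M\). It is \emph{supercompact} if
this holds for all \(\gamma\geq\kappa\). The \emph{critical sequence} of \(j\) is
\(\langle j^n(\crt(j)):n<\omega\rangle\), where \(j^n\) is the \(n\)-fold
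composition.

\begin{thm}[Kunen \cite{Kunen}]\label{Kunen}
If \(j:V\to M\) is a nontrivial elementary embedding and \(\gamma\) is the
supremum of its critical sequence, then \(j[\gamma]\notin M\).
\end{thm}

\begin{thm}[{\cite[\S22]{Kanamori}}]\label{Reflection}
If \(\rho\) is supercompact, then \(V_\rho\prec_{\Sigma_2}V\).
\end{thm}

We record a well-known consequence of Kunen's theorem
\cite[\S23]{Kanamori}.

\begin{lma}\label{Iterate}
If \(j:V\to M\) is a nontrivial ultrapower embedding, \(\gamma\geq\crt(j)\), and
\(M^\gamma\subseteq M\), then \(\crt(j)\) is \(\gamma\)-supercompact.
\end{lma}
\begin{proof}
By Theorem \ref{Kunen}, \(j^n(\crt(j))>\gamma\) for some \(n\geq1\). The target
\(M_n\) of \(j^n\) is given by \(M_1=M\) and \(M_{m+1}=j(M_m)\). If \(M_m\) is
closed under \(\gamma\)-sequences, then \(M_{m+1}\) is closed under
\(j(\gamma)\)-sequences from \(M\), and hence under all \(\gamma\)-sequences. So
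\(j^n\) is the required embedding.
\end{proof}

\section{The Ketonen order}\label{KetonenSection}
\subsection{Wellfoundedness}
Ketonen \cite{Ketonen} introduced the following order for weakly normal
ultrafilters. The general definition and the proof of wellfoundedness are
Goldberg's \cite[\S3.3]{Thesis}; see also \cite{KetonenOrder}.

\begin{defn}
For ultrafilters \(U\) and \(W\) on an ordinal \(\lambda\), set \(U\sE W\) if
\(M_W\) has an ultrafilter \(Z\) on \(j_W(\lambda)\) such that
\(j_W[U]\subseteq Z\) and \(\{\xi:\xi<\id_W\}\in Z\).
\end{defn}

By \L o\'s's Theorem, \(U\sE W\) if and only if there are \(I\in W\) and
ultrafilters \(D_\alpha\) on \(\lambda\), for \(\alpha\in I\), such that
\(D_\alpha\) concentrates on \(\alpha\) and \(U\) is the \emph{\(W\)-limit}
\[\{A\subseteq\lambda:\{\alpha\in I:A\in D_\alpha\}\in W\}.\]

\begin{thm}\label{Wellfounded}
The relation \(\sE\) is wellfounded. In particular it is irreflexive.
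\end{thm}
\begin{proof}
Otherwise let \(\delta\leq\lambda\) be least such that some descending sequence
\(\langle U_n:n<\omega\rangle\) of ultrafilters on \(\lambda\) has
\(\delta\in U_0\). Let \(j:V\to M\) be the ultrapower by \(U_0\), and let
\(Z_1\in M\) witness \(U_1\sE U_0\).

Suppose we have an ultrafilter \(Z_n\) of \(M\) extending \(j[U_n]\). Take
\(\vec D=\langle D_\alpha:\alpha\in I\rangle\) witnessing \(U_{n+1}\sE U_n\).
Since \(j(I)\in Z_n\), we can form in \(M\) the \(Z_n\)-limit \(Z_{n+1}\) of
\(j(\vec D)\). Then \(Z_{n+1}\sE Z_n\) in \(M\), and \(Z_{n+1}\) extends
\(j[U_{n+1}]\).

The sequence \(\langle Z_n:1\leq n<\omega\rangle\) belongs to \(M\) by (U1), and
\(Z_1\) concentrates on \(\id_{U_0}<j(\delta)\). This contradicts the minimality
of \(j(\delta)\) in \(M\).
\end{proof}

\begin{lma}\label{Below}
Suppose \(W\) is an ultrafilter on \(\lambda\), \(h\) is an internal ultrapower
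embedding of \(M_W\), and \(\xi<h(\id_W)\). Then the ultrafilter on \(\lambda\)
derived from \(h\circ j_W\) using \(\xi\) lies below \(W\) in the Ketonen order.
\end{lma}
\begin{proof}
The ultrafilter on \(j_W(\lambda)\) derived from \(h\) using \(\xi\) is a
witness.
\end{proof}

\subsection{Minimal ultrafilters}
The next lemma is a version of Goldberg's criterion for the internal relation
\cite[\S5.5]{Thesis}, arranged so that it follows from a single further
comparison.

\begin{lma}[UA]\label{Minimality}
Let \(\mathcal A\) be a set of ultrafilters on an ordinal \(\lambda\), and let
\(j:V\to M\) be the ultrapower by a \(\sE\)-minimal \(U\in\mathcal A\). Let
\(i:V\to N\) be an ultrapower embedding, and let \((k,h):(N,M)\to P\) be a
minimal comparison of \((i,j)\). Suppose the ultrafilter \(U'\) on \(i(\lambda)\)
derived from \(k\) using \(h(\id_U)\) belongs to \(i(\mathcal A)\). Then
\(k=i(j)\) and \(h=i\res M\). In particular, \(i\I j\).
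\end{lma}
\begin{proof}
Applying UA in \(N\), take a comparison \((p,q):(P,i(M))\to Q\) of \((k,i(j))\).
Then
\[p\circ h\circ j=p\circ k\circ i=q\circ i(j)\circ i=q\circ i\circ j.\]
Let \(x=p(h(\id_U))\) and \(y=q(i(\id_U))\). We claim \(x=y\).

The ultrafilter derived from \(q\circ i(j)=p\circ k\) using \(x\) is \(U'\). So if
\(x<y\), Lemma \ref{Below}, applied in \(N\) to \(i(U)\) and \(q\), yields
\(U'\sE i(U)\) in \(N\). This contradicts the minimality of \(i(U)\) in
\(i(\mathcal A)\).

The ultrafilter derived from \(p\circ h\circ j=q\circ i\circ j\) using \(y\) is
\(U\). So if \(y<x\), Lemma \ref{Below}, applied in \(V\) to \(U\) and
\(p\circ h\), yields \(U\sE U\). This contradicts Theorem \ref{Wellfounded}.

Thus \(x=y\). The embeddings \(p\circ h\) and \(q\circ(i\res M)\) agree on
\(j[V]\) and at \(\id_U\), so they are equal. Moreover, since \((k,h)\) is
minimal and \(i(\id_U)\) generates \(i(j)\),
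\[\ran(p)=\{p(k(f))(x):f\in N\}=\{q(i(j)(f))(y):f\in N\}=\ran(q).\]
The domains of \(p\) and \(q\) are transitive, so \(p=q\). Cancelling this
embedding gives \(k=i(j)\) and \(h=i\res M\).
\end{proof}

\section{The internal relation and closure under sequences}
\label{InternalSection}
This section is devoted to the following theorem.

\begin{thm}[UA]\label{Closure}
Suppose \(\gamma\) is a Fr\'echet cardinal and \(j:V\to M\) is an ultrapower
embedding such that \(i\I j\) for every ultrapower embedding \(i\) of size at
most \(\gamma\). Then \(M^\gamma\subseteq M\).
\end{thm}

The statement can be extracted from \cite[\S8.3]{Thesis}, but there it depends on
the Irreducibility Theorem. We prove it by looking at the first cardinal at which
closure fails.

\subsection{Two lemmas on Fr\'echet cardinals}
Our first lemma, which uses an argument from \cite[\S8.3]{Thesis}, will show that
closure cannot first fail at a Fr\'echet cardinal.

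\begin{lma}\label{Step}
Suppose \(j:V\to M\) is an ultrapower embedding, \(\theta\) is a regular
cardinal, and \(M^{<\theta}\subseteq M\). If some \(i\I j\) is discontinuous at
\(\theta\), then \(M^\theta\subseteq M\).
\end{lma}
\begin{proof}
Fix \(s:\theta\to\Ord\), and let \(t=i(s)\res\sup i[\theta]\). This is a sequence
of ordinals of length less than \(i(\theta)\) in the target model of \(i\). By
elementarity \(t\in i(M)\subseteq M\). Now \(s(\alpha)=i^{-1}(t(i(\alpha)))\) for
all \(\alpha<\theta\), and \(i\res\Ord\) is definable over \(M\). Hence
\(s\in M\).
\end{proof}

The second lemma concerns the end of a gap in the Fr\'echet cardinals. It takes
the place of Goldberg's analysis of isolated cardinals. The device of pulling
back a closed unbounded set comes from Woodin's proof of Ketonen's covering
theorem \cite[\S7.2]{Thesis}.

\begin{lma}\label{Gap}
Suppose \(\theta\) is a regular cardinal that is not Fr\'echet, and \(\eta\) is
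the least Fr\'echet cardinal above \(\theta\). If \(j:V\to M\) is an ultrapower
embedding and some \(i\I j\) is discontinuous at \(\eta\), then \(j\) is
continuous at \(\eta\).
\end{lma}
\begin{proof}
Let \(\beta=\sup j[\eta]\) and \(\delta=\cf^M(\beta)\). In \(V\), the cofinality
of \(\delta\) is \(\eta\), so \(i\) is discontinuous at \(\delta\). Since
\(i\res M\) is internal, \(\delta\) is Fr\'echet in \(M\).

Take \(C\in M\) closed unbounded in \(\beta\) with order type \(\delta\). Using
(U3), let \(\xi<\eta\) be the supremum of the first \(\theta\) elements of
\(j^{-1}[C]\). As \(\theta\) is not Fr\'echet, \(j\) is continuous at \(\xi\).
Therefore \(C\cap j(\xi)\) is cofinal in \(j(\xi)\). It is also a proper initial
segment of \(C\), so
\[j(\theta)=\cf^M(j(\xi))<\delta.\]
In \(M\), the least Fr\'echet cardinal above \(j(\theta)\) is \(j(\eta)\). Thus
\(j(\eta)\leq\delta\leq\beta\).
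\end{proof}

\subsection{Commuting ultrapowers}
We next show that continuity at \(\eta\) forces the critical point of \(j\) above
\(\eta\). Lemma \ref{Fixed} is Goldberg's, and Lemma \ref{Commute} adapts his
converse to Kunen's commuting ultrapowers lemma \cite[\S5.5]{Thesis}.

\begin{lma}\label{Fixed}
Suppose \(\mu\) is inaccessible and \(j:V\to M\) is a nontrivial ultrapower
embedding with \(j(\mu)=\mu\). If \(i\I j\) for every ultrapower embedding \(i\)
of size less than \(\mu\), then \(\crt(j)>\mu\).
\end{lma}
\begin{proof}
Otherwise the critical sequence of \(j\) has supremum \(\gamma<\mu\), and
\(j[\gamma]\subseteq\gamma\). Let \(a\in j(X)\) generate \(j\). For
\(\alpha<\gamma\), choose \(f_\alpha:X\to\gamma\) with \(j(f_\alpha)(a)=\alpha\).
Define \(F:X\to{}^\gamma\gamma\) by \(F(x)(\alpha)=f_\alpha(x)\), and let \(D\) be
the ultrafilter on \({}^\gamma\gamma\) derived from \(j\) using \(b=j(F)(a)\).

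Since \(b(j(\alpha))=\alpha\) for all \(\alpha<\gamma\), the range of the factor
embedding \(M_D\to M\) contains \(\gamma\) as a subset. The factor embedding is
therefore the identity on \(\gamma\), and so \(j_D\res\gamma=j\res\gamma\). But
\(j_D\) has size at most \(2^\gamma<\mu\), so \(j_D\I j\). It follows that
\(j\res\gamma\in M\), contrary to Theorem \ref{Kunen}.
\end{proof}

\begin{lma}[UA]\label{Commute}
Suppose \(\eta\) is Fr\'echet and \(j:V\to M\) is a nontrivial ultrapower
embedding that is continuous at \(\eta\). If \(i\I j\) for every ultrapower
embedding \(i\) of size at most \(\eta\), then \(\crt(j)>\eta\).
\end{lma}
\begin{proof}
Let \(D\) be \(\sE\)-minimal among the uniform ultrafilters on \(\eta\), and let
\(i:V\to N\) be its ultrapower. Suppose \(e\) is any ultrapower embedding that is
continuous at \(\eta\), and \((k,h)\) is a minimal comparison of \((e,i)\). The
ultrafilter derived from \(k\) using \(h(\id_D)\) extends \(e[D]\). It therefore
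contains \(e(\eta)\setminus e(\alpha)\) for every \(\alpha<\eta\), and by
continuity it is uniform on \(e(\eta)\). Lemma \ref{Minimality} now gives
\begin{equation}\label{Forced}
k=e(i),\qquad h=e\res N,\qquad e\I i.
\end{equation}
In particular, \(e\I i\) whenever \(e\) has size less than \(\eta\).

Since \(i\I j\), the pair \((i\res M,i(j))\) is a minimal comparison of
\((j,i)\). Applying \eqref{Forced} to it with \(e=j\), we get \(i\res M=j(i)\) and
\(i(j)=j\res N\). Taking critical points,
\[j(\crt(i))=\crt(i)\qquad\text{and}\qquad i(\crt(j))=\crt(j).\]
As \(\crt(i)\leq\eta\), Lemma \ref{Fixed} applies to \(j\) with \(\mu=\crt(i)\),
and so \(\crt(j)>\crt(i)\). If \(\crt(j)\leq\eta\), the same lemma applies to
\(i\) with \(\mu=\crt(j)\), and gives the opposite inequality. Hence
\(\crt(j)>\eta\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Closure}]
Suppose not, and let \(\theta\leq\gamma\) be the least cardinal such that
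\(M^\theta\not\subseteq M\). By (U1), \(\theta\) is regular and
\(\crt(j)<\theta\). By Lemma \ref{Step}, \(\theta\) is not Fr\'echet, so
\(\theta<\gamma\). Let \(\eta\leq\gamma\) be the least Fr\'echet cardinal above
\(\theta\). Then \(j\) is continuous at \(\eta\) by Lemma \ref{Gap}, and so
\(\crt(j)>\eta\) by Lemma \ref{Commute}. This contradicts \(\crt(j)<\theta\).
\end{proof}

\section{Strong compactness and supercompactness}\label{MainSection}
\subsection{Weakly normal ultrafilters with prescribed cofinality}
We now produce the embeddings to which Theorem \ref{Closure} will be applied.

\begin{thm}[UA]\label{Window}
Suppose \(\kappa\) is strongly compact, \(\nu<\kappa\), and
\(\lambda=\lambda_0^+\), where \(\lambda_0>\kappa\) is a cardinal of countable
cofinality. Then there is an ultrapower embedding \(j:V\to M\) such that
\(M^\lambda\subseteq M\) and
\[j(\nu)<\lambda<j(\kappa).\]
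\end{thm}

An ultrafilter \(U\) on a regular cardinal \(\lambda\) is \emph{weakly normal} if
\(\id_U=\sup j_U[\lambda]\). If an elementary embedding \(j\) is discontinuous at
\(\lambda\), then the ultrafilter derived from \(j\) using \(\sup j[\lambda]\) is
weakly normal, as one sees from the factor embedding.

The next lemma is the reason that weak normality survives comparison with a
smaller ultrafilter. The use of an injective choice function is borrowed from
Goldberg's proof of the Generalized Continuum Hypothesis above a supercompact
cardinal \cite[\S6.3]{Thesis}.

\begin{lma}\label{Continuity}
Suppose \(\lambda\) is regular and uncountable, \(i:V\to N\) and \(j:V\to M\) are
ultrapower embeddings, and \(i\) has size less than \(\lambda\). If
\((k,h):(N,M)\to P\) is a minimal comparison of \((i,j)\), then
\[h(\sup j[\lambda])=\sup k[i(\lambda)].\]
\end{lma}
\begin{proof}
Write \(i=j_D\), where \(D\) is an ultrafilter on some \(\gamma<\lambda\). Let
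\(\beta=\sup j[\lambda]\), and take \(C\in M\) closed unbounded in \(\beta\) with
order type \(\cf^M(\beta)\). The set
\[B=\{\xi<i(\lambda):k(\xi)\in h(C)\}\]
belongs to \(N\), because \(k\) is internal. It contains \(i(\alpha)\) whenever
\(j(\alpha)\in C\), so by (U3) it is unbounded in
\(\sup i[\lambda]=i(\lambda)\). We can therefore write
\(B=[\langle B_x:x<\gamma\rangle]_D\) with each \(B_x\) unbounded in \(\lambda\).

Choose an injective \(g:\gamma\to\lambda\) with \(g(x)\in B_x\) for all \(x\), and
let \(b=[g]_D\in B\). Since \(g\) is injective, \(b\) generates \(i\). Fix
\(\alpha<\lambda\) with \(\ran(g)\subseteq\alpha\). Then
\(k(b)\in h(C\cap j(\alpha))\). By \eqref{Hull} and minimality, \(k(b)\) generates
\(h\). So in \(M\), the size of \(h\) is at most
\(|C\cap j(\alpha)|^M<\cf^M(\beta)\), and hence \(h\) is continuous at \(\beta\).
Consequently
\[h(\beta)=\sup(h\circ j)[\lambda]=\sup(k\circ i)[\lambda]=\sup k[i(\lambda)].
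\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Window}]
Let \(\mathcal A\) be the set of weakly normal ultrafilters on \(\lambda\) that
contain
\[S=\{\alpha<\lambda:\nu<\cf(\alpha)<\kappa\}.\]

Suppose \(\gamma\geq\kappa\) is regular and \(e:V\to Q\) is the ultrapower by a
\(\kappa\)-complete fine ultrafilter on \(P_\kappa(\gamma)\). Then \(e[\gamma]\)
is contained in a set in \(Q\) of \(Q\)-cardinality less than \(e(\kappa)\), so
\[e(\nu)=\nu<\gamma\leq\cf^Q(\sup e[\gamma])<e(\kappa)\leq e(\gamma).\]
In particular \(e\) is discontinuous at \(\gamma\). Thus every regular
\(\gamma\geq\kappa\) is Fr\'echet. When \(\gamma=\lambda\), the ultrafilter
derived from \(e\) using \(\sup e[\lambda]\) belongs to \(\mathcal A\). So
\(\mathcal A\) is nonempty. Let \(U\) be a \(\sE\)-minimal element of
\(\mathcal A\), and let \(j:V\to M\) be its ultrapower.

We claim that \(i\I j\) for every ultrapower embedding \(i:V\to N\) of size less
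than \(\lambda\). Let \((k,h)\) be a minimal comparison of \((i,j)\), and let
\(U'\) be derived from \(k\) using \(h(\id_U)\). By Lemma \ref{Continuity},
\(h(\id_U)=\sup k[i(\lambda)]\), so \(U'\) is weakly normal in \(N\). Also
\(i(S)\in U'\), since \(h(\id_U)\in h(j(S))=k(i(S))\). Hence
\(U'\in i(\mathcal A)\), and the claim follows from Lemma \ref{Minimality}.

By Theorem \ref{Closure}, \(M^\gamma\subseteq M\) for every regular \(\gamma\) in
the interval \([\kappa,\lambda_0)\). Since \(\lambda_0\) is singular, (U1) gives
\(j[\lambda_0]\in M\). The set \(j[{}^\omega\lambda_0]\) consists of all
\(\omega\)-sequences from \(j[\lambda_0]\), so it too belongs to \(M\). By
K\"onig's Theorem there is a surjection \(F:{}^\omega\lambda_0\to\lambda\), and
then
\[j[\lambda]=j(F)\bigl[j[{}^\omega\lambda_0]\bigr]\in M.\]
Therefore \(M^\lambda\subseteq M\) and \(\cf^M(\sup j[\lambda])=\lambda\). Finally
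\(\sup j[\lambda]=\id_U\in j(S)\), which says that \(j(\nu)<\lambda<j(\kappa)\).
\end{proof}

\subsection{The least counterexample}
It remains to locate the critical point.

\begin{proof}[Proof of Theorem \ref{Main}]
The implication from right to left is due to Menas \cite{Menas} and needs no UA.
Supercompact cardinals are strongly compact, so suppose \(\kappa\) is a measurable
limit of supercompact cardinals, and fix \(\gamma\geq\kappa\). For each
\(\alpha<\kappa\), a supercompact cardinal in \((\alpha,\kappa)\) provides an
\(|\alpha|^+\)-complete fine ultrafilter \(W_\alpha\) on \(P_\kappa(\gamma)\). The
limit of the \(W_\alpha\) by a \(\kappa\)-complete uniform ultrafilter on
\(\kappa\) is fine and \(\kappa\)-complete.

For the converse, recall that strongly compact cardinals are measurable. Suppose
towards a contradiction that some strongly compact cardinal is neither
supercompact nor a limit of supercompact cardinals, and let \(\kappa\) be the
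least such cardinal. Let \(\nu<\kappa\) be the supremum of the supercompact
cardinals below \(\kappa\), with \(\nu=0\) if there are none. Fix a cardinal
\(\gamma\geq\kappa\) so large that
\begin{equation}\label{None}
\text{no cardinal in }(\nu,\kappa]\text{ is }\gamma\text{-supercompact.}
\end{equation}
Apply Theorem \ref{Window} with \(\lambda_0>2^\gamma\). This yields \(j:V\to M\)
with \(M^\lambda\subseteq M\) and \(j(\nu)<\lambda<j(\kappa)\).

We claim that no cardinal in \((\nu,\lambda]\) is supercompact in \(M\). If
\(\rho\in(\nu,\kappa]\), then \(M\) contains every subset of \(P_\rho(\gamma)\) and
every function from \(P_\rho(\gamma)\) to \(\gamma\). So by \eqref{None}, \(\rho\)
is not \(\gamma\)-supercompact in \(M\). It follows that in \(M\), \(\kappa\) is
neither supercompact nor a limit of supercompact cardinals. But the least
counterexample of \(M\) is \(j(\kappa)>\kappa\), so \(\kappa\) is not strongly
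compact in \(M\).

Now suppose \(\rho\in(\kappa,\lambda]\) is supercompact in \(M\). Since \(\rho\) is
inaccessible in \(M\) and \(M^\lambda\subseteq M\), we have \(V_\rho\subseteq M\).
Thus \(V_\rho^M=V_\rho\) satisfies the \(\Pi_2\) statement that \(\kappa\) is
strongly compact. By Theorem \ref{Reflection} applied in \(M\), \(\kappa\) is
strongly compact in \(M\), which we have just ruled out. This proves the claim.

By elementarity, \(j(\nu)\) is the supremum of a set of supercompact cardinals of
\(M\). Since \(j(\nu)<\lambda\), the claim forces \(j(\nu)=\nu\). If
\(\crt(j)\leq\nu\), then the critical sequence of \(j\) is bounded by \(\nu\), and
since \(M^\lambda\subseteq M\), this contradicts Theorem \ref{Kunen}. On the other
hand, \(j\) moves \(\kappa\). Hence \(\nu<\crt(j)\leq\kappa\). By Lemma
\ref{Iterate}, \(\crt(j)\) is \(\gamma\)-supercompact, contradicting
\eqref{None}.
\end{proof}

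\end{document}
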